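\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{basicremark}[equation]{Basic Remark}
\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\C{\mathbf C}\def\N{\mathbf N}
\def\D{\mathbf D}\def\PP{\mathbf P}\def\Qbar{\overline{\mathbf Q}}
\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\fd{\mathfrak d}\def\fh{\mathfrak h}
\def\Sol{\operatorname{Sol}}\def\ord{\operatorname{ord}}
\def\Mah{\operatorname{m}}\def\hgt{\operatorname{ht}}

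\title{An arithmetic holonomy bound on singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A power series with rational coefficients is holonomic as soon as its conformal
radius exceeds the growth rate of its denominators. We prove that the same
hypothesis bounds, explicitly, the number and the heights of its singular
points, poles on other sheets included, and the denominators of its local
exponents. The bounds depend neither on the series nor on its differential
equation. This answers the question of Calegari, Dimitrov and Tang on the
effective local freeness of integral holonomic modules. For the $G$-functions in
such a module, it also gives a theorem of Andr\'e--Beukers type with an
effectively bounded finite set of exceptions among the algebraic numbers of all
degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

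\section{Introduction}

\subsection{Holonomic modules and their singular points}
By theorems of Borel and P\'olya~\cite{Polya}, a power series over $\Z$ is
rational if it extends to a simply connected plane domain of conformal radius
greater than one. Andr\'e~\cite[\S~VIII]{AndreG} allowed both denominators and
multivalent uniformizing maps, and obtained holonomicity in place of
rationality. Calegari, Dimitrov and Tang~\cite{CDT} bounded the order of the
resulting differential equation so accurately that they could deduce the
irrationality of $L(2,\chi_{-3})$.

The setting of these results is as follows. A \emph{denominator type of rate
$\sigma$} is a sequence $\Delta=(\Delta_n)_{n\ge0}$ of positive integers with
$\Delta_n\mid\Delta_{n+1}$ and $\limsup n^{-1}\log\Delta_n\le\sigma$. The main
examples are the \emph{lcm types}
\begin{equation}\label{lcm}
\Delta_n=[1,\ldots,b_1n]\cdots[1,\ldots,b_rn],\qquad b_i>0,\qquad
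\sigma=b_1+\cdots+b_r .
\end{equation}
For a holomorphic map $\varphi:(\D,0)\to(\C,0)$ of the open unit disc, put
\[
\cD=\cD(\varphi,\Delta):=\Big\{f=\sum a_nx^n\in\Q[[x]]\ :\ \Delta_na_n\in\Z,\ \
\varphi^*f\text{ converges on }\D\Big\},
\]
and $\cD_\Q:=\cD\otimes\Q$. This is a $\Z[x]$-module. If
$|\varphi'(0)|>e^\sigma$, it spans a finite-dimensional vector space over
$\Q(x)$, and the holonomy bounds of~\cite{CDT} estimate the dimension.

Those bounds do not locate the singularities. We call $\alpha$ a \emph{singular
point} of a holonomic series $f$ if some solution of the minimal differential
equation of $f$ is not holomorphic at $\alpha$. Poles count, and they carry the
Diophantine information: if $f(1/n)$ is rational, then
$(f(x)-f(1/n))/(1-nx)$ is regular at $1/n$ on the principal sheet but in
general has poles on the others. The control of such points is singled out
in~\cite[\S~2.6]{CDT} as a major open question, and is given a precise form
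in~\cite[\S~15.2]{CDT}.

Our main result bounds all singular points at once. Write $\theta=x\,d/dx$, and
let $\Mah(P)$ be the logarithmic Mahler measure of a polynomial $P$.

\begin{ithm}\label{A}
Suppose that $|\varphi|\le M$ on $\D$ and $\log|\varphi'(0)|\ge\sigma+\kappa$,
where $\kappa>0$. Put
\[
\fd:=\frac8\kappa\log\frac{6M}\kappa,\qquad \fh:=\fd\log M .
\]
\begin{enumerate}
\item Every $f\in\cD$ is annihilated by a nonzero operator in $\Z[x,\theta]$ of
degree at most $\fd$ in $x$. Thus its coefficients satisfy a linear recurrence
of order at most $\fd$ with polynomial coefficients.
\item The singular points in $\C^\times$ of all the $f\in\cD$, taken together,
are the roots of one polynomial $P\in\Z[x]$ with
\[
\deg P\le\fd,\qquad \Mah(P)\le\fh .
\]
\item At each point of $\PP^1$, the local exponents of all the $f\in\cD$ have a
common denominator $N$ with $\log N\le4(1+\fd)(1+\fh)$.
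\end{enumerate}
\end{ithm}

Given $M$ and $\kappa$, there is therefore a computable finite list containing
every singular point, and every eigenvalue of local monodromy, that occurs for
any $\varphi$, $\Delta$ and $f$. Boundedness of $\varphi$ is no restriction,
since replacing $\varphi(z)$ by $\varphi(\rho z)$ with $\rho<1$ only enlarges
$\cD$. Theorem~\ref{main} is a finer version in terms of growth
characteristics.

\begin{icor}\label{B}
If $|\varphi'(0)|>e^\sigma$, one can effectively construct a nonzero
$h\in\Z[x]$ such that $\cD_\Q[1/h]$ is a free $\Q[x,1/h]$-module of finite
rank. In the setting of Theorem~\ref{A}, one may take for $h$ the product of $x$
and of all nonzero integer polynomials of degree at most $\fd$ whose
coefficients have absolute value at most $2^\fd e^\fh$.
\end{icor}

This answers the first part of the question in~\cite[\S~15.2]{CDT}
affirmatively. The second part asks when $h=x$ will do. We describe the
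smallest admissible $h$ in Remark~\ref{minimalh}, and show in \S~\ref{slit}
that $h=x$ already fails for the slit plane.

For the application to special values, let $\varphi$ be \'etale and let $\Delta$
be an lcm type. Given $f_1,\ldots,f_m\in\cD_\Q$ and $\alpha\in\Qbar^\times$, call
$(c_1,\ldots,c_m)\in\Q(\alpha)^m$ a \emph{global relation at $\alpha$} if
\begin{itemize}
\item $\sum_i\iota(c_i)\,(\varphi^*f_i)(z)=0$ for every embedding
$\iota:\Q(\alpha)\to\C$ and every $z\in\D$ with $\varphi(z)=\iota(\alpha)$;
\item $\sum_i\iota(c_i)\,f_i(\iota(\alpha))=0$ for every prime $p$ and every
embedding $\iota:\Q(\alpha)\to\C_p$ with $|\iota(\alpha)|_p<1$.
\end{itemize}
If $\alpha=1/n$ has a single preimage under $\varphi$, this is just one linear
relation over $\Q$ among $m$ complex numbers.

\begin{ithm}\label{C}
Let $\varphi$ be \'etale, let $\Delta$ be an lcm type, and suppose that
$|\varphi'(0)|>e^\sigma$. There is a finite set $\Sigma\subset\Qbar^\times$,
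whose cardinality and heights are effectively bounded in terms of $\varphi$ and
$\sigma$ alone, with the following property. Let $f_1,\ldots,f_m\in\cD_\Q$ be
linearly independent over $\Q(x)$ and form a solution of $\mathbf y'=A\mathbf y$,
with $A\in M_m(\Q(x))$. If $\alpha\in\Qbar^\times\smallsetminus\Sigma$ is not a
pole of $A$, then the $f_i$ have no nonzero global relation at $\alpha$.
\end{ithm}

\subsection{Comparisons to earlier work}\label{earlier}
For one fixed $\varphi$, finite-dimensionality already shows that the points
with nontrivial local monodromy are finite in number. It gives no bound for
their number or height, and it does not show that the poles are finite in
number. For $\Delta_n=1$ the functions are algebraic, and Bost and
Charles~\cite[Theorem~9.1.1]{BC} proved that $\cD$ is then a finitely generated
ring, by an argument which is effective in principle. With denominators, $\cD$
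is no longer a ring.

The closest relative of Theorem~\ref{C} is Bombieri's theorem on global
relations (\cite{Bombieri}, \cite[\S~VII]{AndreG}), recently made explicit by
Orr~\cite{Orr}. It applies to all $G$-functions, and asks for the relation only
inside the discs of convergence. It bounds the height of $\alpha$ in terms of
the differential system, and does not bound the degree. Under our stronger
hypotheses we bound both, before the system is known. For $E$-functions the
exceptional set is empty, by Andr\'e~\cite{AndreGevrey} and
Beukers~\cite{Beukers}. The passage from singularities to values in
\S~\ref{division} is theirs. It goes back to B\'ezivin and Robba~\cite{BR}, and
its use in the present setting was proposed in~\cite[\S~15.2]{CDT}.

Our counting argument is the dynamic box principle of Perelli and
Zannier~\cite{PZ}, as arranged in~\cite[Appendix~B]{CDT}. Perelli and Zannier
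also used their principle to produce recurrences. Divided derivatives of high
order are a standard tool for $G$-functions~\cite{Bombieri,CC}. What we add is
to admit them as generators of the auxiliary module of a holonomy bound, and to
space them far apart.

We do not prove the irrationality of any new constant, and in that respect this
paper falls short of~\cite{CDT} and of its successors. The latter include the
irrationality of $\zeta(5)$~\cite{Fauzan}, of Catalan's constant~\cite{OAIa}
and of the values $\operatorname{Li}_2(1/n)$ (see~\cite{Prellberg} and the
account in~\cite{Lai}), as well as the recent announcements~\cite{OAIb,OAIc} on
algebraic relations among periods. We know the last two only through
citations, and use none of these works. Our results concern uniformity over a
whole module, and assume no geometric origin.

\subsection{The paths to Theorems~\ref{A} and~\ref{C}, and an outline}
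The operator
\[
\Theta_k:=\binom\theta k=\frac{x^k}{k!}\Big(\frac d{dx}\Big)^k
\]
multiplies the $n$th coefficient by an integer, and it increases analytic size
by at most $e^{O(k)}$. In both respects it behaves like multiplication by
$x^k$. Exchanging the two turns a bound on the order of a differential equation
into a bound on the order of a recurrence. This counts the singular points.

To bound their heights we use both operations. We construct an annihilator
$\sum_{j\le m}Q_j(x)\Theta_{jk}$ of $f$ with $m$ fixed, $k$ large, and integer
coefficients of size $e^{O(k)}$. At a singular point, each derivative raises the
pole order of a suitable solution by one. The gap between consecutive orders
therefore forces $P^{k-O(1)}$ to divide the top coefficient, and $\Mah(P)$ is
bounded. The unknown size of $f$ disappears as $k\to\infty$, which is why the
result is effective.

We state the precise bound in \S~\ref{sec:main}, set up the box principle in
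\S~\ref{sec:box}, and treat heights and exponents in \S~\ref{sec:heights}.
Corollary~\ref{B} and Theorem~\ref{C} are proved in \S~\ref{sec:modules}. Two
examples follow in \S~\ref{sec:examples}.

\begin{remark}[Notation]
We write $\N=\{0,1,\ldots\}$ and $\partial=d/dx$. The symbol $[1,\ldots,y]$
means the least common multiple of the positive integers up to $y$. Integrals
over a circle use the uniform probability measure $\mu$. The absolute
logarithmic Weil height is denoted by $\hgt$.
\end{remark}

\section{The main bound on singularities}\label{sec:main}

\subsection{Singular points and exponents}
For $a\in\PP^1(\Qbar)$ put $t=x-a$, or $t=1/x$ if $a=\infty$, and let
$\cN_a:=\bigcup_{N\ge1}\Qbar((t^{1/N}))[\log t]$. Each $y\in\cN_a$ has a unique
expansion $y=\sum_et^ep_e(\log t)$ with polynomials $p_e$. We let $\ord y$ be
the least $e$ with $p_e\ne0$.

For a holonomic $f\in\Q[[x]]$, let $\cL_f\in\Q(x)[\partial]$ be its monic
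annihilator of least order, and let $\Sol_a(f)$ be the kernel of $\cL_f$ in
$\cN_a$. Every annihilator of $f$ is a left multiple of $\cL_f$, and so kills
$\Sol_a(f)$. We use the following theorem of the Chudnovskys and Katz;
see~\cite{CC} and~\cite[III.6.1, VII.2.1, VIII.1.5]{DGS}.

\begin{fact}\label{fuchs}
Let $f\in\Q[[x]]$ be holonomic, with positive radius of convergence and with
common denominators of at most exponential growth. Then $\cL_f$ is Fuchsian
with rational exponents. In particular $\dim_{\Qbar}\Sol_a(f)$ equals the order
of $\cL_f$ for every $a$.
\end{fact}

For such an $f$, the set of singular points in $\C^\times$ is
\[
\Sigma(f):=\{\alpha\in\Qbar^\times:\ \Sol_\alpha(f)\not\subset\Qbar[[t]]\},
\]
because formal solutions converge at a regular singular point. This set is
finite and Galois stable. Let $E_a(f)\subset\Q/\Z$ consist of the classes of
those $e$ with $p_e\neq0$ for some $y\in\Sol_a(f)$. These are the local
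exponents modulo $\Z$.

\begin{lemma}\label{generic}
Let $V$ be a $\Q$-vector space of series as in Fact~\ref{fuchs}. Consider
finitely many conditions, each of the form $\alpha\in\Sigma(f)$ or
$e\in E_a(f)$, and each satisfied by some $f\in V$. Then one $f\in V$ satisfies
them all.
\end{lemma}

\begin{proof}
Let $\cL$ and $\mathcal G$ be the least common left multiple and the greatest
common right divisor of $\cL_f$ and $\cL_g$. The orders of $\cL$ and
$\mathcal G$ have the same sum as those of $\cL_f$ and $\cL_g$. As $\mathcal G$
kills $\Sol_a(f)\cap\Sol_a(g)$, the space $\Sol_a(f)+\Sol_a(g)$ has dimension at
least the order of $\cL$. It is therefore the whole kernel of $\cL$. Since $\cL$
annihilates $f+g$, we get
\[
\Sol_a(f+g)\subset\Sol_a(f)+\Sol_a(g).
\]
Thus each condition fails exactly on a proper subspace of $V$. Finitely many
proper subspaces do not cover $V$.
\end{proof}

\subsection{A growth characteristic for derivatives}
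If $\varphi'(z)\ne0$, let $\delta(z)$ be the radius of the largest open disc
about $\varphi(z)$ to which the inverse germ of $\varphi$ at $z$ extends as a
holomorphic map $\psi_z$ with values in $\D$. It is finite by Liouville's
theorem. For $z'$ near $z$ we have
$\delta(z')\ge\delta(z)-|\varphi(z')-\varphi(z)|$. Hence $\delta$ is lower
semicontinuous, and bounded away from zero on compact sets free of critical
points.

\begin{df}
A radius $\rho\in(0,1)$ is \emph{admissible} if $\varphi'$ has no zero on
$|z|=\rho$ and $\kappa_\rho:=\log(\rho|\varphi'(0)|)-\sigma>0$. For such $\rho$
put
\[
T:=\int_{|z|=\rho}\log^+|\varphi|\,d\mu,\qquad
\Lambda:=\int_{|z|=\rho}\log^+\frac{|\varphi|}\delta\,d\mu
+\sum_{\substack{|w|<\rho\\ \varphi'(w)=0}}e_w\log\frac\rho{|w|},
\]
where $e_w\ge2$ is the ramification index of $\varphi$ at $w$.
\end{df}

The Nevanlinna characteristic $T$ is the cost of one multiplication by $x$, and
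$\Lambda$ is the cost of one derivative. Jensen's formula gives
$T\ge\kappa_\rho>0$.

\begin{lemma}\label{landau}
If $|\varphi|\le M$ on $\D$, then $T\le\log M$ and
\[
\Lambda\le\log8+2\log\frac M{(1-\rho)|\varphi'(0)|}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $M\ge|\varphi'(0)|>1$. For the second, fix $z$
with $|z|=\rho$, and put $r=1-\rho$ and $b=|\varphi'(z)|$. Cauchy's estimates
give $br\le M$ and
\[
|\varphi(z+\zeta)-\varphi(z)-\varphi'(z)\zeta|\le2M|\zeta|^2/r^2
\qquad(|\zeta|\le r/2).
\]
On the circle $|\zeta|=s:=br^2/(4M)\le r/4$, the right side equals $bs/2$. By
Rouch\'e's theorem, every value at distance less than $bs/2$ from $\varphi(z)$
is taken exactly once inside that circle. Hence $\delta(z)\ge b^2r^2/(8M)$, and
\[
\log^+\frac{|\varphi(z)|}{\delta(z)}\le\log8+2\log\frac Mr-2\log|\varphi'(z)| .
\]
By Jensen's formula, the mean of $\log|\varphi'|$ over $|z|=\rho$ is
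$\log|\varphi'(0)|+\sum_w(e_w-1)\log(\rho/|w|)$. As $e_w\le2(e_w-1)$, the sum
over critical points in $\Lambda$ is absorbed.
\end{proof}

\subsection{The bound in its precise form}

\begin{thm}\label{main}
Let $\rho$ be admissible, and put
\[
\fd_\rho:=\frac{2\Lambda}{\kappa_\rho},\qquad
\fh_\rho:=\frac{2T\Lambda}{\kappa_\rho}.
\]
\begin{enumerate}
\item If $l>\fd_\rho$ and $f_\nu=\sum_na_{\nu,n}x^n\in\cD$ for
$1\le\nu\le l$, then there are $p_1,\ldots,p_l\in\Z[X]$, not all zero, with
$\sum_\nu p_\nu(n)a_{\nu,n}=0$ for all $n\in\N$. Every $f\in\cD$ is annihilated
by a nonzero element of $\Z[x,\theta]$ of degree at most $\fd_\rho$ in $x$.
\item The set $\Sigma:=\bigcup_{f\in\cD}\Sigma(f)$ is finite. The primitive
squarefree polynomial $P\in\Z[x]$ with this set of roots satisfies
$\deg P\le\fd_\rho$ and $\Mah(P)\le\fh_\rho$.
\item For each $a\in\PP^1(\Qbar)$, the classes in $\bigcup_{f\in\cD}E_a(f)$ have
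a common denominator $N$ with $\log N\le4(1+\fd_\rho)(1+\fh_\rho)$.
\end{enumerate}
\end{thm}

Part (1) is the counterpart, under the Mellin transform, of the basic holonomy
bound of~\cite[Appendix~B]{CDT}:
\begin{equation}\label{rank}
\dim_{\Q(x)}\Q(x)\cD\le 2T/\kappa_\rho .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}, assuming Theorem~\ref{main}]
Let $\rho$ tend to $e^{-\kappa/2}$ through admissible radii. In the limit,
$\kappa_\rho\ge\kappa/2$ and
\[
\frac1{(1-\rho)|\varphi'(0)|}\le\Big(1+\frac2\kappa\Big)e^{-\kappa}\le\frac2\kappa .
\]
Since $2\sqrt8<6$, Lemma~\ref{landau} gives $\fd_\rho\le\fd$ and
$\fh_\rho\le\fh$ for $\rho$ close enough to $e^{-\kappa/2}$.
\end{proof}

\begin{basicremark}
Heights cannot be bounded by the two dimension bounds alone. Take $\Delta_n=1$,
$\rho=1/2$ and $\varphi(z)=qz-q^3z^2$, with $q$ a large integer. Then
$f=(1-\sqrt{1-4qx})/(2q)$ lies in $\Z[[x]]$, has $\varphi^*f=qz$, and is singular
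at $1/(4q)$. Up to bounded errors, $\kappa_\rho$, $T$ and $\Lambda$ are
$\log q$, $3\log q$ and $4\log q$. So $2T/\kappa_\rho$ and $\fd_\rho$ remain
bounded, while $\log(4q)\le\Mah(P)\le\fh_\rho\sim24\log q$. In this family the
height bound has the correct order of magnitude.
\end{basicremark}

\section{The box principle with derivatives}\label{sec:box}

We fix an admissible $\rho$ in \S\S~\ref{sec:box}--\ref{sec:heights}, and write
$R:=\rho|\varphi'(0)|$. If $f\in\cD$, then every $x^i\Theta_jf$ has denominator
type $\Delta$, since binomial coefficients are integers and
$\Delta_n\mid\Delta_{n+i}$.

\subsection{The lowest order coefficient}

\begin{lemma}\label{lowest}
Given $f_1,\ldots,f_l\in\cD$ and $\varepsilon>0$, there is a constant $C$ with
the following property. Let
\[
F=\sum_{i\le D}\sum_{j\le K}\sum_{\nu\le l}c_{ij\nu}\,x^i\Theta_jf_\nu
=\gamma x^n+O(x^{n+1}),\qquad\gamma\ne0,
\]
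where $\sum|c_{ij\nu}|\le B$. Then
$|\gamma|\le CB\,e^{DT+K(\Lambda+\varepsilon)}R^{-n}$.
\end{lemma}

\begin{proof}
Put $g_\nu=\varphi^*f_\nu$. The derivation $\partial$ pulls back to
$\varphi'(z)^{-1}d/dz$, which raises the order of a pole at a critical point $w$
by at most $e_w$. So $G:=\varphi^*F$ is meromorphic on $\D$, with poles only at
critical points and of order at most $Ke_w$.

For $|z|=\rho$, the value of $\varphi^*(\partial^jf_\nu/j!)$ at $z$ is the $j$th
Taylor coefficient of $g_\nu\circ\psi_z$ at $\varphi(z)$. By the Schwarz--Pick
lemma, $\psi_z$ maps the closed disc of radius $e^{-\varepsilon}\delta(z)$ about
$\varphi(z)$ into a compact subset of $\D$ that depends only on $\rho$ and
$\varepsilon$. Let $C$ bound all the $|g_\nu|$ there. Cauchy's estimate gives
\[
|\varphi^*(\Theta_jf_\nu)(z)|\le
C\big(e^\varepsilon|\varphi(z)|/\delta(z)\big)^j .
\]
Hence, on $|z|=\rho$,
\[
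\log|G|\le\log(CB)+D\log^+|\varphi|+K\big(\varepsilon+\log^+(|\varphi|/\delta)\big).
\]
The lowest term of $G$ is $\gamma\varphi'(0)^nz^n$. In Jensen's formula we
discard the contribution of the other zeros, and obtain
\[
\log(|\gamma|R^n)\le\int_{|z|=\rho}\log|G|\,d\mu+K\sum_we_w\log\frac\rho{|w|}
\le\log(CB)+DT+K(\Lambda+\varepsilon).\qedhere
\]
\end{proof}

\subsection{Counting}

\begin{lemma}\label{count}
Let $\mathcal F$ be a finite set of power series of denominator type $\Delta$.
Suppose that the lowest term $\gamma x^n$ of the difference of any two distinct
members satisfies $|\gamma|\le e^LR^{-n}$. Then, uniformly in $\mathcal F$,
\[
\log\#\mathcal F\le(1+o(1))\frac{L^2}{2\kappa_\rho}\qquad(L\to\infty).
\]
\end{lemma}

\begin{proof}
Fix the coefficients of index less than $n$. The possible coefficients of $x^n$
then lie in $\Delta_n^{-1}\Z$ and in an interval of length $e^LR^{-n}$. Thus
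$\#\mathcal F\le\prod_{n\ge0}(1+e^L\Delta_nR^{-n})$. For any
$\kappa'\in(0,\kappa_\rho)$ there is $L_0$ with
$\Delta_nR^{-n}\le e^{L_0-\kappa'n}$ for all $n$. Since
$\log(1+e^y)\le\max(y,0)+e^{-|y|}$, we get
\[
\log\#\mathcal F\le\sum_{n\ge0}\log\big(1+e^{L+L_0-\kappa'n}\big)
\le\frac{L^2}{2\kappa'}+O(L).
\]
Now let $\kappa'$ approach $\kappa_\rho$.
\end{proof}

\begin{prop}\label{box}
Let $f_1,\ldots,f_l\in\cD$, and let $u,\eta>0$ and $d,c\ge0$ satisfy
\begin{equation}\label{condition}
2\kappa_\rho\,u\eta>(\eta+dT+c\Lambda)^2 .
\end{equation}
Let $k$ be a sufficiently large integer, and let $S$ be any set of at least $uk$
triples $(i,j,\nu)$ with $0\le i\le dk$, $0\le j\le ck$ and $1\le\nu\le l$. Then
there is a relation
\[
\sum_{(i,j,\nu)\in S}c_{ij\nu}\,x^i\Theta_jf_\nu=0
\]
with integers $c_{ij\nu}$, not all zero, of absolute value at most $e^{\eta k}$.
\end{prop}

\begin{proof}
We may assume that $\#S=\lceil uk\rceil$. Form all combinations with integer
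coefficients in $[0,e^{\eta k}]$. If no relation exists, they are distinct, and
form a set $\mathcal F$ with $\log\#\mathcal F\ge u\eta k^2$. By
Lemma~\ref{lowest}, the hypothesis of Lemma~\ref{count} holds with
\[
L=\big(\eta+dT+c(\Lambda+\varepsilon)\big)k+O(\log k).
\]
For small fixed $\varepsilon$ and large $k$, the conclusion of
Lemma~\ref{count} contradicts~\eqref{condition}.
\end{proof}

How large $k$ must be depends on the $f_\nu$. The condition~\eqref{condition}
does not.

\subsection{The two dimension bounds}\label{dimensions}
Take the triples $(i,0,\nu)$ with $i\le k$, and $(u,d,c,\eta)=(l,1,0,T)$. Then
\eqref{condition} reads $l>2T/\kappa_\rho$, and we recover~\eqref{rank}.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Choose $\eta>\Lambda$ with $l>2\eta/\kappa_\rho$. Take the triples $(0,j,\nu)$
with $j\le k$, and $(u,d,c)=(l,0,1)$. Then
$2\kappa_\rho l\eta>4\eta^2\ge(\eta+\Lambda)^2$. Proposition~\ref{box} gives
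\[
\sum_\nu\Big(\sum_jc_{0j\nu}\binom nj\Big)a_{\nu,n}=0\qquad(n\in\N).
\]
Multiplying by $k!$ yields the polynomials $p_\nu$.

Apply this to $f,xf,\ldots,x^{l-1}f$ with $l=\lfloor\fd_\rho\rfloor+1$. The
operator
\[
\sum_\nu p_\nu(\theta)x^{\nu-1}=\sum_\nu x^{\nu-1}p_\nu(\theta+\nu-1)
\]
is nonzero, has degree at most $\fd_\rho$ in $x$, and annihilates $f$.
\end{proof}

In particular, Fact~\ref{fuchs} applies to every $f\in\cD_\Q$. For nonzero
$f\in\cD$, write the last operator as $\sum_{j\le s}Q_j(x)\theta^j$ with
$Q_s\ne0$. Its coefficient of $\partial^s$ is $x^sQ_s(x)$. At a point
$\alpha\ne0$ with $Q_s(\alpha)\ne0$, all its solutions are power series. Hence
$\#\Sigma(f)\le\fd_\rho$.

By Lemma~\ref{generic}, every finite subset of $\Sigma$ lies in a single
$\Sigma(f)$, where after scaling $f\in\cD$. Therefore
\begin{equation}\label{onef}
\#\Sigma\le\fd_\rho,\qquad\text{and}\qquad\Sigma=\Sigma(f)\ \text{ for some nonzero }f\in\cD .
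\end{equation}

\section{Heights and exponents}\label{sec:heights}

\subsection{Annihilators with gaps}

\begin{lemma}\label{gaps}
Let $m\in\N$ and $d,\eta>0$ satisfy
\begin{equation}\label{gapcondition}
2\kappa_\rho(m+1)d\eta>(\eta+dT+m\Lambda)^2 .
\end{equation}
Let $f\in\cD$ be nonzero. For every sufficiently large $k$, the series $f$ is
annihilated by an operator
\begin{equation}\label{operator}
\cL=\sum_{j=0}^sQ_j(x)\,\Theta_{jk},\qquad1\le s\le m,\quad Q_s\ne0,
\end{equation}
where the $Q_j\in\Z[x]$ have degree at most $dk$ and coefficients of absolute
value at most $e^{\eta k}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{box} to the series $x^i\Theta_{jk}f$ with $0\le i\le dk$
and $0\le j\le m$. Here $u=(m+1)d$ and $c=m$. We have $s\ge1$ because $f\ne0$.
\end{proof}

\subsection{The Mahler measure}

\begin{lemma}\label{divide}
For each $\alpha\in\Sigma(f)$ there is a constant $C_\alpha$ with the following
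property. If $k>C_\alpha$ and an operator of the form~\eqref{operator}
annihilates $f$, then $Q_s$ vanishes at $\alpha$ to order at least $k-C_\alpha$.
\end{lemma}

\begin{proof}
Choose $y=\sum_et^ep_e(\log t)\in\Sol_\alpha(f)$ outside $\Qbar[[t]]$. Let $e_0$
be the least $e$ for which either $e\notin\N$ and $p_e\ne0$, or $e\in\N$ and
$p_e$ is nonconstant. Put $C_\alpha=|e_0|$. Writing $\lambda=\log t$ and
$\partial_\lambda=d/d\lambda$, we have
\[
\partial^n\big(t^ep(\lambda)\big)
=t^{e-n}\prod_{i=0}^{n-1}(e-i+\partial_\lambda)\,p(\lambda).
\]
At most one factor in this product equals $\partial_\lambda$, and that can happen
only if $e\in\N$. The other factors are invertible on polynomials. So the term
of exponent $e_0$ survives every $\partial^n$. The terms of smaller exponent form
a polynomial in $t$, which is killed when $n>|e_0|$.

Since $\alpha\ne0$, the factor $x^{jk}$ is a unit at $\alpha$. For $k>|e_0|$ we
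thus have
\[
\ord\Theta_{jk}y=e_0-jk\quad(j\ge1),\qquad\ord y\ge\min(e_0,0)\ge e_0-|e_0|.
\]
Taking orders in $Q_s\Theta_{sk}y=-\sum_{j<s}Q_j\Theta_{jk}y$ gives
\[
\ord Q_s+e_0-sk\ge e_0-|e_0|-(s-1)k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The degree bound is~\eqref{onef}. Take $f$ as there. Let $\eta>\fh_\rho$, and
choose $\Lambda'>\Lambda$ with $\eta>2T\Lambda'/\kappa_\rho$. Put
$d=m\Lambda'/T$. The left side of~\eqref{gapcondition} is at least
$(2\kappa_\rho\Lambda'\eta/T)m^2$, and the right side is at most
$(\eta+2m\Lambda')^2$. As $2\kappa_\rho\Lambda'\eta/T>4\Lambda'^2$, the condition
holds for some large $m$, which we fix.

Let $C$ be an integer exceeding all the $C_\alpha$. For large $k$,
Lemmas~\ref{gaps} and~\ref{divide} show that $P^{k-C}$ divides $Q_s$. By Gauss's
lemma the quotient lies in $\Z[x]$, and so has nonnegative logarithmic Mahler
measure. Hence
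\[
(k-C)\Mah(P)\le\Mah(Q_s)\le\eta k+\log(dk+1).
\]
Let $k\to\infty$, and then $\eta\to\fh_\rho$.
\end{proof}

\subsection{The denominators of the exponents}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Outside $\Sigma\cup\{0,\infty\}$ we may take $N=1$. Let
$a\in\Sigma\cup\{0,\infty\}$. By Lemma~\ref{generic}, it suffices to bound the
least common denominator $N$ of $E_a(f)$ for a single nonzero $f\in\cD$. Put
$\beta=a$ if $a\in\Sigma$, and $\beta=1$ otherwise. By part (2),
$\hgt(\beta)\le\fh_\rho$.

Take $\Lambda'>\Lambda$, and set
\[
\eta=\frac{9T\Lambda'}{2\kappa_\rho},\qquad d=\frac\eta T,\qquad
m=\Big\lfloor\frac\eta{\Lambda'}\Big\rfloor .
\]
The left side of~\eqref{gapcondition} exceeds
$2\kappa_\rho\eta^3/(T\Lambda')=9\eta^2$, and the right side is at most
$9\eta^2$. So Lemma~\ref{gaps} supplies $\cL$ for all large $k$.

For $Q_j\ne0$, let $q_j\in\Q(\beta)^\times$ be the coefficient of the lowest
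power of $t$ in $Q_j$. The indicial polynomial of $\cL$ at $a$ is
\[
I(X)=\sum_{j\in J}q_j\,\beta^{jk}\binom X{jk}.
\]
Here $J$ is the set of indices minimizing $\ord Q_j-jk$ if $a\in\Sigma$, and
minimizing $\ord Q_j$ if $a\in\{0,\infty\}$. At $\infty$ the variable $X$ is the
exponent of $x=1/t$; this change of sign does not affect denominators. Each
class in $E_a(f)$ contains a root of $I$, up to that sign. Indeed, the part of a
solution supported on one class modulo $\Z$ is again a solution, and its lowest
exponent is a root.

We estimate the height of the projective point $\mathbf q=(q_j)_{j\in J}$ in two
ways. If $a\in\Sigma$, then $q_j$ has the form $\sum_ic_i\binom i\nu\beta^{i-\nu}$,
with $i\le dk$ and integers $|c_i|\le e^{\eta k}$. Otherwise $q_j$ is a
coefficient of $Q_j$. In both cases
\begin{equation}\label{upper}
\hgt(\mathbf q)\le\eta k+dk\big(\log2+\hgt(\beta)\big)+\log(dk+1).
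\end{equation}

For a lower bound, let $j_1=\max J$. Let $v$ be a place of $\Q(\beta)$ above a
prime $p\mid N$, with $|\cdot|_v$ extending $|\cdot|_p$. There is a root $e\in\Q$
of $I$ with $|e|_p=|1/N|_p>1$. Then $|\binom en|_p=|e|_p^n/|n!|_p$, and so
\[
\Big|\binom e{jk}\Big/\binom e{j_1k}\Big|_p\le|N|_p^{(j_1-j)k}\qquad(j<j_1).
\]
As $I(e)=0$, the ultrametric inequality provides $j\in J$ with $j<j_1$ and
$|q_j/q_{j_1}|_v\ge|\beta/N|_v^{(j_1-j)k}$. It follows that
\[
\log\max_{j\in J}|q_j/q_{j_1}|_v\ge k\log^+|\beta/N|_v
\ge k\big(\log|1/N|_v-\log^+|1/\beta|_v\big).
\]
At every other place the left side is nonnegative. Summing with the usual local
weights gives $\hgt(\mathbf q)\ge k(\log N-\hgt(\beta))$.

Compare this with~\eqref{upper}, let $k\to\infty$, and then let
$\Lambda'\to\Lambda$. We obtain
\[
\log N\le\fh_\rho+\tfrac94\fh_\rho+\tfrac94\fd_\rho(\log2+\fh_\rho)
\le4(1+\fd_\rho)(1+\fh_\rho).\qedhere
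\]
\end{proof}

This completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{A}.

\section{Integral holonomic modules}\label{sec:modules}

Throughout this section $|\varphi'(0)|>e^\sigma$. Admissible radii then exist,
and $\Sigma$ and $P$ are as in Theorem~\ref{main}.

\subsection{Proof of Corollary~\ref{B}}
The coefficients of $P$ are at most $2^{\deg P}e^{\Mah(P)}$ in absolute value.
So Theorem~\ref{A}, applied to $\varphi(\rho z)$ if $\varphi$ is unbounded,
provides an explicit nonzero multiple of $xP$. It remains to prove the
following.

\begin{prop}\label{free}
If $h\in\Z[x]$ is a nonzero multiple of $xP$, then $\cD_\Q[1/h]$ is a free
$\Q[x,1/h]$-module of finite rank.
\end{prop}

\begin{proof}
By~\eqref{rank}, we may choose a $\Q(x)$-basis $f_1,\ldots,f_m\in\cD$ of
$\Q(x)\cD$. Write any $f\in\cD_\Q$ as $\sum r_if_i$ with $r_i\in\Q(x)$. We claim
that for each $\alpha\in\Qbar$ with $h(\alpha)\ne0$ there is $n_\alpha\in\N$,
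independent of $f$ and zero for almost all $\alpha$, such that the $r_i$ have
poles of order at most $n_\alpha$ at $\alpha$. Granting this, $\cD_\Q[1/h]$ is
contained in $q^{-1}\bigoplus_i\Q[x,1/h]f_i$ for some nonzero $q\in\Q[x]$. The
proposition follows, as $\Q[x,1/h]$ is a principal ideal domain.

Let $W$ be the $\Q(x)$-span of the $f_i$ and all their derivatives. It is finite
dimensional, and we extend the $f_i$ to a basis $f_1,\ldots,f_n$ of it. Let
$\mathcal K$ be the fraction field of $\cN_\alpha$, whose field of constants is
$\Qbar$. By Fact~\ref{fuchs}, the differential module generated by each of
$f_1,\ldots,f_m$ becomes trivial over $\mathcal K$. So does $W$, being a
quotient of their direct sum. There are therefore $\Q(x)$-linear maps
$s_1,\ldots,s_n:W\to\mathcal K$, commuting with $\partial$, such that the matrix
$(s_j(f_i))_{i,j\le n}$ is invertible.

For $f\in\cD_\Q$, each $s_j(f)$ is a solution of $\cL_f$. It lies in
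$\Sol_\alpha(f)$, which has the full dimension, and hence in $\Qbar[[t]]$
because $\alpha\notin\Sigma\cup\{0\}$. The equations
\[
s_j(f)=\sum_{i\le m}r_i\,s_j(f_i)\qquad(1\le j\le n)
\]
thus have their coefficients and their left sides in $\Qbar[[t]]$. Their matrix
has a nonzero minor of size $m$. By Cramer's rule, we may take $n_\alpha$ to be
the order of that minor. If $\alpha$ is not a pole of the matrix of $\partial$ in
the basis $f_1,\ldots,f_n$, we may choose $(s_j(f_i))$ to be the power series
solution equal to the identity at $t=0$. Then $n_\alpha=0$.
\end{proof}

The question in~\cite[\S~15.2]{CDT} is phrased over the ring
\[
\cO_\Q:=\{g\in\Z[[x]]:\varphi^*g\text{ converges on }\D\}\otimes\Q\ \supset\ \Q[x].
\]
It asks for an effective nonzero $h$ such that $\cD_\Q[1/h]$ is locally free
over $\cO_\Q[1/h]$. As is explained there, $\cO_\Q$ is a Dedekind domain, and
the property required is equivalent to finite generation. A module that is
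finitely generated over $\Q[x,1/h]$ is so over $\cO_\Q[1/h]$. Thus
Corollary~\ref{B} supplies the required $h$.

\subsection{Division, and the proof of Theorem~\ref{C}}\label{division}
Assume now that $\varphi$ is \'etale and that $\Delta$ has the form~\eqref{lcm}.
For $\alpha\in\Qbar^\times$, let $P_\alpha\in\Z[x]$ be its primitive minimal
polynomial.

\begin{lemma}\label{div}
Let $g\in\cD_\Q$. Then $g/P_\alpha\in\cD_\Q$ if and only if
\begin{enumerate}
\item $\varphi^*g$ vanishes at every zero of $P_\alpha\circ\varphi$ in $\D$, and
\item $g(\beta)=0$ for every prime $p$ and every root $\beta\in\C_p$ of
$P_\alpha$ with $|\beta|_p<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $p$, the number $|\Delta_n|_p^{-1}$ lies between two positive constant
multiples of $(n+1)^r$. In particular, elements of $\cD_\Q$ converge on
$|x|_p<1$. This shows that both conditions are necessary.

Assume that they hold. The zeros of $P_\alpha\circ\varphi$ are simple, so
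$\varphi^*(g/P_\alpha)$ is holomorphic on $\D$. If $p\nmid P_\alpha(0)$, then
$1/P_\alpha\in\Z_p[[x]]$, and division by $P_\alpha$ preserves the denominator
type at $p$.

For each of the finitely many remaining primes, it suffices to show that
$g/P_\alpha$ lies in
\[
\mathcal B:=\Big\{\sum a_nx^n\in\C_p[[x]]:|a_n|_p=O((n+1)^r)\Big\}.
\]
We have $g\in\mathcal B$. If $|\beta|_p\ge1$, then $1/(x-\beta)$ has bounded
coefficients, and multiplication by it preserves $\mathcal B$. If $|\beta|_p<1$
and $\sum a_nx^n\in\mathcal B$ vanishes at $\beta$, then its quotient by
$x-\beta$ has $n$th coefficient $\sum_{j\ge0}a_{n+1+j}\beta^j$. This quotient
lies in $\mathcal B$, because $(n+2+j)^r\le(n+1)^r(j+2)^r$ and
$(j+2)^r|\beta|_p^j$ is bounded. The roots of $P_\alpha$ are distinct, so we may
divide by its linear factors in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\Sigma$ as in Theorem~\ref{main}. Let $(c_i)$ be a global relation at
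$\alpha$, and choose $C_i\in\Q[x]$ with $C_i(\alpha)=c_i$. By Lemma~\ref{div},
\[
F:=\frac1{P_\alpha}\sum_iC_if_i\in\cD_\Q .
\]
Let $\mathbf v\in\Qbar^m$. Since $\alpha$ is not a pole of $A$, the system has a
solution $(y_i)\in\Qbar[[t]]^m$ with value $\mathbf v$ at $\alpha$. The $f_i$ are
independent, so $f_i\mapsto y_i$ defines a $\Q(x)$-linear map on their span, and
this map commutes with $\partial$. Hence $P_\alpha^{-1}\sum C_iy_i$ lies in
$\Sol_\alpha(F)$. As $\alpha\notin\Sigma$, it has no pole at $\alpha$. Thus
$\sum c_iv_i=0$ for all $\mathbf v$, and every $c_i$ is zero.
\end{proof}

\begin{remark}\label{minimalh}
For \'etale $\varphi$, the factor $P$ in Proposition~\ref{free} cannot be
reduced. Indeed, $\cD$ is then stable under the $\Theta_k$. If
$\alpha\in\Sigma(f)$, the proof of Lemma~\ref{divide} gives
$y\in\Sol_\alpha(f)$ with $\ord\Theta_ky\to-\infty$. Under the map of
differential modules sending $f$ to $y$, the $\Theta_kf$ therefore cannot lie in
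a finitely generated $\Q[x,1/h]$-module if $h(\alpha)\ne0$.

Moreover, every $\alpha\in\Sigma$ at which all solutions are meromorphic arises
from a global relation. If $n\ge1$ is the largest pole order in
$\Sol_\alpha(f)$, then $g=P_\alpha^nf$ satisfies both conditions of
Lemma~\ref{div}, although some element of $\Sol_\alpha(g)$ does not vanish at
$\alpha$. So the smallest $h$ is determined by the local monodromy and the
global relations at a computable finite set of points.
\end{remark}

\section{Two examples}\label{sec:examples}

\subsection{The slit plane}\label{slit}
Let $\varphi(z)=4z/(1+z)^2$, which maps $\D$ conformally onto
$\C\smallsetminus[1,\infty)$, and let $\Delta_n=[1,\ldots,n]$. In this case
$\cO_\Q=\Q[x,1/(1-x)]$; see~\cite[\S~15.2]{CDT}.

\begin{prop}
The function $F(x)=-2\log(1-x)/(2-x)$ belongs to $\cD$. Consequently
$2\in\Sigma$, and $\cD_\Q[1/x]$ is not finitely generated over $\cO_\Q[1/x]$.
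\end{prop}

\begin{proof}
The point $2$ lies on the slit, so $\varphi^*F$ is holomorphic. Partial
fractions give
\[
F(x)=\int_0^1\frac{x\,du}{(1-xu)(1-x(1-u))}
=\sum_{n\ge1}x^n\int_0^1\sum_{j=0}^{n-1}u^j(1-u)^{n-1-j}\,du .
\]
The last integrand lies in $\Z[u]$ and has degree less than $n$. Hence
$[1,\ldots,n]$ clears the denominator of the $n$th coefficient. All the
$\theta^kF$ also lie in $\cD$, and the coefficient of $\log(1-x)$ in $\theta^kF$
has a pole of order $k+1$ at $x=2$. They generate a submodule which is not
finitely generated over the noetherian ring $\cO_\Q[1/x]$.
\end{proof}

\begin{remark}
The global relation responsible is $\log(-1)=0$ in $\Q_2$. In the August 2024
version of~\cite{CDT}, the characterizations in \S\S~2.7--2.8 assert that the
coefficient of $\log(1-x)$ lies in $\Q[x,1/(1-x)]$. The example shows that
$2-x$ must be inverted as well. The argument there invokes the transcendence of
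a $p$-adic logarithm, which is not available at a root of unity. The statements
over $\Q(x)$, and the irrationality theorems, are unaffected.
\end{remark}

\subsection{A fourth puncture}
It is asked in~\cite[\S~2.8]{CDT} whether a function of type $[1,\ldots,n]^2$ can
have a real singularity hidden from its principal branch. We confine all such
points explicitly.

\begin{cor}
There is a nonzero $P\in\Z[x]$ with $\deg P\le188$ and $\Mah(P)<572$ that has
the following property. Let $S\subset(-\infty,1)$ be finite. Let $f\in\Q[[x]]$
have type $[1,\ldots,n]^2$, be holomorphic on $\C\smallsetminus[1,\infty)$, and
continue meromorphically along all paths in $\C\smallsetminus(S\cup\{0,1\})$. Then
every branch of $f$ is meromorphic at each point of $S$ which is not a root of
$xP$.
\end{cor}

\begin{proof}
We use the bivalent map of~\cite[\S~2.11]{CDT}, namely $\varphi=1-w^4$ with
$w=(1-z)/(1+z)$. It is \'etale on $\D$, and $\varphi'(0)=8$. The sector
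$|\arg w|<\pi/4$ maps conformally onto the slit plane. The two halves
$\pm\arg w>0$ of $\D$ are simply connected, each meets the sector in a connected
set, and their images avoid $(-\infty,1]$. So $\varphi^*f$ is meromorphic on
$\D$.

Andr\'e's criterion allows meromorphic pullbacks~\cite[\S~2.6]{CDT}, and $8>e^2$.
Hence $f$ satisfies a linear differential equation over $\Z[x]$, say with
leading coefficient $q$. The poles of $\varphi^*f$ lie among the finitely many
zeros of $q\circ\varphi$. Thus $q^nf\in\cD$ for some $n$, and the polynomial $P$
of Theorem~\ref{main} has the stated property.

Take $\rho=49/50$, so that $\kappa_\rho=\log7.84-2>0.059$. We have
$\log^+|\varphi|\le\log2+4\log^+|w|$. The mean of $\log^+|w|$ over $|z|=\rho$
increases with $\rho$ to $2G/\pi$, where $G$ is Catalan's constant. Hence
\[
T\le\log2+8G/\pi<3.03 .
\]
On $|z|=\rho$ we have $|\arg w|\le\pi/2-\gamma$, with $\gamma=2\arctan(1/99)$.
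The fourth root of $1-x$ therefore continues, with values in the right half
plane, to the disc of radius $|1-\varphi(z)|\sin4\gamma$ about $\varphi(z)$. Now
$\sin4\gamma>0.08$ and $|\varphi(z)/(1-\varphi(z))|=|\varphi(-z)|$. It follows
that
\[
\Lambda\le T+\log12.5<5.56 .
\]
Therefore $\fd_\rho<188.5$ and $\fh_\rho<572$.
\end{proof}

\section{Complements and further questions}

\subsection{What remains ineffective}
Theorem~\ref{main} and~\eqref{rank} bound the rank, the singular points and the
exponents modulo $\Z$. They do not bound the heights of a set of generators of
$\cD_\Q[1/h]$. Such a bound would be much stronger. In the constructions
of~\cite{CDT}, the rationality of an Ap\'ery limit produces an extra generator,
and an effective bound on generators would reduce the irrationality of that
limit to a finite computation. Our limit $k\to\infty$ discards exactly this
information.

\subsection{Sharper bounds}
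The constants above come from the simplest form of the box principle. It would
be of interest to combine divided derivatives with the Bost--Charles integral
and the finer denominator estimates of~\cite[\S\S~6--8]{CDT}, with the aim of
determining $\Sigma$ exactly in examples. The dimension statement in the
five-function conjecture of~\cite[\S~2.8]{CDT} is not addressed here. Neither is
the question in~\cite[\S~15.4]{CDT} on the type $[1,\ldots,n]^3$, which lies
outside the range $|\varphi'(0)|>e^\sigma$.

\end{document}
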